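\documentclass[envcountsect,envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\spnewtheorem{myquestion}[theorem]{Question}{\bfseries}{\itshape}
\spnewtheorem{reduction}[theorem]{Reduction}{\bfseries}{\rmfamily}
\newcommand\myparagraph[1]{\smallskip\noindent{\bf #1}}

\newcommand{\NP}{\textup{NP}}
\newcommand{\XNLP}{\textup{XNLP}}
\newcommand{\Choose}{\mathsf{choose}}
\newcommand{\Back}{\mathsf{back}}
\newcommand{\Pay}{\mathsf{pay}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title{General Caching Is Hard: Two Page Sizes Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \emph{general caching}, pages have sizes and fault costs, and a sequence of
requests is to be served as cheaply as possible with a cache of size~$C$.
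Folwarczn\'y and Sgall proved the offline problem strongly \NP-hard for page
sizes $\{1,2,3\}$ and asked about sizes $\{1,2\}$. We show that it is strongly
\NP-hard for sizes $\{1,2\}$, in both the \emph{fault model} and the \emph{bit
model}. The same holds for any two distinct sizes, with any fixed positive cost
attached to each. Since a single size is solvable in polynomial time, this
classifies all restrictions on page sizes and costs. A small cache does not help
either: with the same two kinds of pages, the problem is \XNLP-complete when
parameterized by~$C$, and under the Exponential Time Hypothesis $N$ requests
cannot be served optimally in time $f(C)\,N^{o(C)}$.
\end{abstract}

\section{Introduction}

A \emph{cache} is a fast memory of limited size $C$ placed in front of a slow
one. It starts empty and receives a sequence of requests for pages. A request for
a page in the cache is free; any other request is a \emph{fault} and has to be
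paid for. In \emph{general caching}~\cite{irani,young}, every page has a size and
a fault cost, both positive integers, and the sizes of the cached pages may never
add up to more than $C$. The goal is to minimize the total cost. We call the pair
(size, cost) the \emph{type} of a page. Three restrictions on types are standard:
\begin{itemize}
\item in the \emph{cost model}, or \emph{weighted caching}, all sizes are one;
\item in the \emph{bit model}, each cost equals the corresponding size;
\item in the \emph{fault model}, all costs are one.
\end{itemize}
Under the \emph{forced policy}, a page that causes a fault must enter the cache.
Under the \emph{optional policy}, it may stay outside once the fault is paid for.
This paper concerns the \emph{offline} problem: given $C$, a sequence of $N$
requests and a bound, decide whether some service costs at most this bound.

\myparagraph{Previous work.}
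With a single page size, the problem is easy. Belady's rule~\cite{belady} is
optimal for unit costs, and weighted caching has a polynomial-time algorithm as
well~\cite{servers}. Albers et al.~\cite{albers} raised the question of hardness
for several sizes. Chrobak et al.~\cite{chrobak} established strong \NP-hardness
in the fault and bit models, using pages that fill more than half of the cache.
For sizes $\{1,2,3\}$ and arbitrary costs, strong \NP-hardness follows from the
work of Bonsma et al.~\cite{bonsma} on unsplittable flows. Folwarczn\'y and
Sgall~\cite{fs} proved it for sizes $\{1,2,3\}$ in both the fault and the bit
model. They asked whether sizes $\{1,2\}$ are hard too, or whether they can be
handled in polynomial time at least in these two models. To our knowledge, the
question has remained open, even for arbitrary costs.

For a small cache, dynamic programming over the cache contents takes time
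$N^{O(C)}$. The closest lower bound is due to Ganian et al.~\cite{ganian}:
unsplittable flow on a path is W[1]-hard when parameterized by the maximum
capacity. That theorem does not restrict the demands or the profits, which play
the roles of sizes and costs.

\myparagraph{Contribution.}
We answer the question of Folwarczn\'y and Sgall for every pair of sizes and every
choice of their costs.

\begin{theorem}\label{thm:main}
Fix positive integers $a<b$ and $\alpha,\beta$. Under each of the two policies,
general caching is strongly \NP-complete even if every page has type $(a,\alpha)$
or $(b,\beta)$ and no page is requested more than twice. In particular, it is
strongly \NP-complete for page sizes $\{1,2\}$ in the fault model and in the bit
model.
\end{theorem}

No smaller set of types can be hard, and we get a full classification.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal T$ be a set of page types. Under each policy, general caching with
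types from $\mathcal T$ is solvable in polynomial time if all these types have
the same size, and is strongly \NP-complete otherwise.
\end{corollary}

The construction also applies when the cache is small. The class \XNLP{} consists
of the parameterized problems that can be solved nondeterministically in time
$f(k)n^{O(1)}$ and, simultaneously, space $f(k)\log n$. Here $k$ is the parameter,
$n$ is the input length and $f$ is computable. An \XNLP-hard problem is
W[$t$]-hard for every~$t$, see~\cite{xnlp}. We write ETH for the Exponential Time
Hypothesis~\cite{ipz}.

\begin{theorem}\label{thm:small}
Under each policy and all the restrictions of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[\textup{(i)}] general caching is \XNLP-complete when parameterized by $C$;
\item[\textup{(ii)}] unless ETH fails, it cannot be solved in time
$f(C)\,N^{o(C)}$ for any computable~$f$;
\item[\textup{(iii)}] unless ETH fails, it cannot be solved in time
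$2^{o(\sqrt N)}$.
\end{enumerate}
\end{theorem}

By (ii), the exponent of the dynamic program is optimal up to a constant factor,
already for unit costs and sizes one and two.

We take three ideas from~\cite{fs}. The cache is a number of equal slots plus a
little spare room. The requests come in blocks with a fixed internal order, so
that the number of slots used by a prefix of this order cannot grow while all
slots are full. Finally, extra pages reduce the optional policy to the forced one.

In~\cite{fs}, small pages are blocked by pages of size three, and a potential
argument limits what a service can gain by leaving slots empty. We replace both
ingredients. A small page is obstructed by another small page, and the conflict
can be resolved only by moving a slot irreversibly forward in the order. Choices
are encoded by overlapping pairs of small pages. As a result, the target value is
an upper bound on all services, and a service attaining it fills every slot at
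every block boundary. This is why one proof covers all sizes and costs.

\myparagraph{Relation to interval packing.}
Caching under the optional policy amounts to choosing intervals of maximum total
profit subject to a capacity at every point~\cite{chrobak}. This is
\emph{interval packing}, or \emph{unsplittable flow on a path} with uniform
capacity. Our results thus show that this problem is strongly \NP-hard, and
\XNLP-hard with the capacity as the parameter, for demands $\{1,2\}$ and unit
profits. This strengthens the hardness results of~\cite{bonsma} and~\cite{ganian}
quoted above. For uniform capacity and a single demand, the problem is solvable in
polynomial time~\cite{arkin}.

\myparagraph{Open problems.}
Our results concern exact solutions. They leave untouched the second question
of~\cite{fs}, whether the 4-approximation of Bar-Noy et al.~\cite{barnoy} can be
improved. On the exact side, we have no algorithm matching
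Theorem~\ref{thm:small}(iii).

\begin{myquestion}
Can the fault model with page sizes $\{1,2\}$ be solved in time $2^{o(N)}$, or
even $2^{O(\sqrt N)}$?
\end{myquestion}

\myparagraph{Outline.}
Section~\ref{sec:reduction} introduces a game with sliding pebbles, encodes
satisfiability in it, and reduces it to caching under the optional policy.
Section~\ref{sec:proof} proves the reduction correct. Section~\ref{sec:small}
uses the game with few pebbles to treat small caches. Section~\ref{sec:forced}
transfers everything to the forced policy and proves
Corollary~\ref{cor:dichotomy}.

\section{Reduction}\label{sec:reduction}

From now on, $a<b$ and $\alpha,\beta$ are fixed, and constants in $O(\cdot)$ may
depend on them. Pages of type $(a,\alpha)$ are \emph{small} and pages of type
$(b,\beta)$ are \emph{large}. We write $[P]$ for $1$ if the statement $P$ is true
and for $0$ otherwise. Until Section~\ref{sec:forced}, the policy is optional.

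\myparagraph{Savings.}
We use the usual description of a service by intervals~\cite{chrobak,fs}.
A \emph{moment} is a point between two adjacent requests. A \emph{span} is a pair
of successive requests for the same page. It has the size and cost of that page,
and it is \emph{open} at the moments between its two requests. A service
\emph{keeps} a span if the page stays in the cache at all these moments. The
\emph{savings} of a set of spans are the sum of their costs.

A set of spans is \emph{feasible} if its open members have total size at most $C$
at every moment. Under the optional policy, these are exactly the sets that can be
kept. The optimal cost is the cost of faulting on every request minus the maximum
savings of a feasible set. In the instances below, every page is requested exactly
twice, so we identify a page with its span.

\myparagraph{Sliding programs.}
A \emph{board} is a list of \emph{tracks}. A track is a nonempty row of
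\emph{cells} and carries one or two \emph{pebbles}. The border between two
neighboring cells of a track is a \emph{gate}. A \emph{configuration} $x$ puts
every pebble in a cell of its own track. Pebbles of one track are interchangeable
and may share a cell. For a gate $g$, let $x(g)$ be the number of pebbles of its
track that lie to the left of~$g$.

A \emph{program} consists of a board and a sequence of $L\ge1$ instructions. There
are two kinds of instructions, and each specifies which steps from a configuration
$x$ to a configuration $x'$ are legal.
\begin{itemize}
\item $\Choose(H_0,H_1)$, where $H_0$ and $H_1$ are sets of gates. A step is legal
if there is a \emph{side} $\sigma\in\{0,1\}$ such that
\begin{equation}\label{e:choose}
x'(g)\le x(g)-[g\in H_\sigma]\qquad\text{for all gates }g.
\end{equation}
\item $\Back(h)$, where $h$ is a gate. A step is legal if
\begin{equation}\label{e:back}
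x'(g)\le x(g)+[g=h]\qquad\text{for all gates }g.
\end{equation}
\end{itemize}
In words, pebbles may always slide to the right. The first instruction forces
a pebble through each gate of one of two sets. The second lets one pebble return
through one gate.

A \emph{run} is a sequence of configurations $x_0,\dots,x_L$ such that $x_0$ has
every pebble in the leftmost cell of its track and the step from $x_{j-1}$ to
$x_j$ is legal for the $j$th instruction. With a run we always fix a side for each
$\Choose$ instruction.

For \NP-hardness, the first kind of instruction is enough.

\begin{lemma}\label{l:sat}
Let $\varphi$ be a CNF formula with $n$ variables and $m$ clauses, each consisting
of three literals on distinct variables. In polynomial time, one can construct
a program with $2m$ cells and $n$ instructions that has a run if and only if
$\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
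Give each clause a track with two cells and two pebbles, and thus one gate. For
each variable $v$, add the instruction $\Choose(H^v_0,H^v_1)$, where $H^v_\sigma$
consists of the gates of the clauses in which setting $v=\sigma$ falsifies
a literal.

Read the sides as a truth assignment. In a run, the value $x(g)$ at the gate of
a clause starts at two and never increases. It drops by at least one for each
false literal and remains nonnegative. Hence at most two of the three literals are
false. Conversely, given a satisfying assignment, move one pebble through the gate
for each false literal. Two pebbles per clause suffice.
\qed
\end{proof}

We now simulate an arbitrary program by caching. Concatenate the tracks and number
the cells $1,\dots,M$ from left to right. For $0\le p\le M$, \emph{border} $p$ is
the place with exactly $p$ cells to its left. We identify gates with the
corresponding borders. The other borders, including $0$ and $M$, are \emph{walls}.

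\begin{reduction}\label{red}
Let $\Pi$ be a program with $M$ cells, $W$ pebbles and $L$ instructions. The
caching instance $\II_\Pi$ has cache size
\[
C=bW+a .
\]
Its blocks, pages and requests are specified below, using the constant
$R=\lfloor\alpha/\beta\rfloor+1$. Note that $R\ge1$ and $R\beta>\alpha$.
\end{reduction}

\myparagraph{Blocks.}
The request sequence is a concatenation of blocks $B_0,\dots,B_{T+1}$. Each
$\Back$ instruction \emph{owns} one block, and each $\Choose$ instruction owns
$R+1$ consecutive blocks. The owned blocks are $B_1,\dots,B_{T-1}$, in the order
of the program; this defines $T$. If $\Choose(H_0,H_1)$ owns $B_t,\dots,B_{t+R}$,
we call $B_t$ its \emph{$0$-block} and $B_{t+R}$ its \emph{$1$-block}. The gates
of $H_\sigma$ are \emph{marked} in its $\sigma$-block, for $\sigma=0,1$. There are
no other marks.

\myparagraph{Pages.}
The large pages form \emph{layers} $0,\dots,T$. A page of layer $t$ will be
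requested once in $B_t$ and once in $B_{t+1}$. It has an \emph{entry cell} and an
\emph{exit cell}, which determine where in these blocks its requests occur.
\begin{itemize}
\item Layer $0$ has one page for each pebble. Its entry and exit cells are both
the leftmost cell of the pebble's track.
\item Layer $T$ is defined in the same way, with the rightmost cells.
\item For $1\le t\le T-1$, layer $t$ has two \emph{plain} pages for each cell~$p$,
with entry and exit cell $p$. If $B_t$ is owned by $\Back(h)$, the layer also has
one \emph{reverse} page, with entry cell $h+1$ and exit cell $h$.
\end{itemize}
There are two kinds of small pages. Each $\Choose$ instruction has two
\emph{selectors} $s_0$ and $s_1$. Each pair of a block and a gate marked in it has
one \emph{probe}.

\myparagraph{Request sequence.}
The main part of $B_t$ is its \emph{sweep}, which performs the following three
steps for $p=1,\dots,M$ in this order. Layers $-1$ and $T+1$ are taken to be
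empty, and the order within a step is arbitrary.
\begin{enumerate}
\item Request the pages of layer $t-1$ with exit cell $p$.
\item Request the pages of layer $t$ with entry cell $p$.
\item If border $p$ is marked in $B_t$, request its probe twice in a row.
\end{enumerate}
Both the $0$-block and the $1$-block of a $\Choose$ instruction have the form
\[
s_0,\quad\text{sweep},\quad s_1,
\]
where $s_0,s_1$ are the selectors of that instruction. Every other block consists
of its sweep alone. This finishes the construction. Table~\ref{tab:selectors}
shows the resulting positions of the selectors. Selectors of different
instructions are never open at the same moment.

\begin{table}[t]
\caption{The selectors of an instruction that owns $B_t,\dots,B_{t+R}$}
\label{tab:selectors}
\centering
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{|l|c|c|}
\hline
Moments & $s_0$ & $s_1$\\
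\hline
during the sweep of the $0$-block $B_t$ & open & not open\\
between $B_u$ and $B_{u+1}$, for $t\le u<t+R$ & open & open\\
during the sweep of the $1$-block $B_{t+R}$ & not open & open\\
\hline
\end{tabular}
\end{table}

Since $T\le(R+1)L+1$ and $W\le 2M$, the instance has $N=O(ML)$ requests. Let $n_c$
be the number of $\Choose$ instructions and $n_p$ the number of probes. The target
savings are
\[
S=\beta W(T+1)+\alpha n_c+\alpha n_p ,
\]
that is, $W$ pages from each layer, one selector from each pair, and all probes.

\myparagraph{Preliminaries for the proof.}
Since $0<a<b$, the cache has room for $W$ large pages and one small page. More
precisely, for every integer $\omega\ge0$,
\begin{equation}\label{e:fit}
\begin{aligned}
b\omega\le C &\iff b\omega+a\le C \iff \omega\le W,\\
b\omega+2a\le C &\iff \omega\le W-1 .
\end{aligned}
\end{equation}

Fix a set of pages, which we call the kept ones. Let $w_t$ be the number of kept
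pages in layer $t$. Let $E_t(p)$ be the number of those whose entry cell is at
most $p$, and $X_t(p)$ the number of those whose exit cell is at most $p$. Only
a reverse page can contribute differently to these two counts, so
\begin{equation}\label{e:layer}
E_t(p)\le X_t(p)\le E_t(p)+[B_t\text{ is owned by }\Back(p)].
\end{equation}

For $1\le t\le T$ and $1\le p\le M$, let $\langle t,p\rangle$ be the moment in the
sweep of $B_t$ just after step~2 for cell $p$. If $p$ is marked in $B_t$, we take
instead the moment between the two requests for its probe. Let
$\langle t,0\rangle$ be the start of the sweep. The number of kept large pages
open at $\langle t,p\rangle$ is
\begin{equation}\label{e:load}
\omega_t(p)=w_{t-1}-X_{t-1}(p)+E_t(p).
\end{equation}

Finally, for a configuration $x$, let $\hat x(p)$ be the number of pebbles in the
cells $1,\dots,p$ of the whole board. At a wall, this number does not depend
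on~$x$. At a gate, it differs from $x(p)$ by a constant. Hence \eqref{e:choose}
and \eqref{e:back} are equivalent to the same inequalities for $\hat x$ and
$\hat x'$ over all borders.

\section{Proof of Correctness}\label{sec:proof}

We show that $\Pi$ has a run if and only if $\II_\Pi$ has a feasible set with
savings at least $S$. We begin by turning a run into a feasible set.

\begin{lemma}\label{l:complete}
If $\Pi$ has a run, then $\II_\Pi$ has a feasible set with savings $S$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_L$ be a run. We assign a configuration $y_t$ to each layer~$t$.
Put $y_0=x_0$, and let $y_T$ have every pebble in the rightmost cell of its track.
If $B_t$ is owned by the $j$th instruction, put $y_t=x_j$, with one exception: if
this is a $\Choose$ instruction with side $1$, its first $R$ blocks get $x_{j-1}$.
In particular, the last block of the $j$th instruction always gets $x_j$.

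In layer $t$, we keep $W$ pages whose exit cells are the positions of the pebbles
in $y_t$, so that $X_t=\hat y_t$. For layers $0$ and $T$, this means keeping all
pages. In the other layers we use plain pages, of which there are enough because
a cell holds at most two pebbles. Then $E_t=\hat y_t$ as well.

We depart from this rule only when $B_t$ is owned by the $j$th instruction, this
instruction is $\Back(h)$, and $\hat x_j(h)=\hat x_{j-1}(h)+1$. In this case
\[
\hat x_j(h-1)\le\hat x_{j-1}(h-1)\le\hat x_{j-1}(h)<\hat x_j(h),
\]
so $x_j$ has a pebble in cell $h$. We represent this pebble by the reverse page
instead of a plain one. Then still $X_t=\hat y_t$, while
$E_t(p)=\hat y_t(p)-[p=h]$.

We also keep all probes and, for each $\Choose$ instruction with side $\sigma$,
its selector $s_\sigma$. The savings are exactly $S$.

To verify feasibility, we first note that
\begin{equation}\label{e:mono}
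E_t(p)\le X_{t-1}(p)\qquad\text{for }1\le t\le T,\ 0\le p\le M .
\end{equation}
For $t=T$, this holds because $\hat y_T\le\hat x$ for every configuration $x$. For
a block owned by a $\Back$ instruction, it follows from \eqref{e:back} and our use
of the reverse page. Now consider a $\Choose(H_0,H_1)$ instruction with
side~$\sigma$. In its $\sigma$-block, $y_{t-1}$ and $y_t$ are the configurations
before and after the instruction. So \eqref{e:choose} gives \eqref{e:mono}, with
strict inequality for $p\in H_\sigma$. In its other blocks, $y_t=y_{t-1}$.

By \eqref{e:load} and \eqref{e:mono}, we have $\omega_t(p)\le W$. While the sweep
processes cell~$p$, step~1 only closes large pages and step~2 only opens them.
The number of open kept large pages is therefore at most
$\max\{\omega_t(p-1),\omega_t(p)\}\le W$ throughout. The bound $W$ also holds in
$B_0$ and $B_{T+1}$, each of which involves only one layer.

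At any moment, at most one kept selector and at most one probe are open. If at
most one small page is kept and open, everything fits by \eqref{e:fit}. Suppose
that a kept selector $s_\sigma$ and a probe are both open. By
Table~\ref{tab:selectors}, the moment is $\langle t,p\rangle$, where $B_t$ is the
$\sigma$-block of the selector's instruction and $p\in H_\sigma$. There
\eqref{e:mono} is strict, so $\omega_t(p)\le W-1$, and again everything fits
by~\eqref{e:fit}.
\qed
\end{proof}

For the converse, fix a feasible set with savings at least $S$. We first show that
it collects its savings exactly as intended.

\begin{lemma}\label{l:tight}
The set contains exactly $W$ pages of each layer, exactly one selector of each
$\Choose$ instruction, and every probe.
\end{lemma}

\begin{proof}
All pages of layer $t$ are open between $B_t$ and $B_{t+1}$, so $w_t\le W$ by
\eqref{e:fit}. Let $D$ be the number of instructions for which both selectors are
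kept. If such an instruction owns $B_t,\dots,B_{t+R}$, then
Table~\ref{tab:selectors} and \eqref{e:fit} give $w_u\le W-1$ for the $R$ layers
$u=t,\dots,t+R-1$. Different instructions affect different layers.

Thus we keep at most $W(T+1)-RD$ large pages, at most $n_c+D$ selectors, and at
most $n_p$ probes. The savings are at most $S-D(R\beta-\alpha)$. Since
$R\beta>\alpha$, we get $D=0$, and then all three counts must meet their bounds.
\qed
\end{proof}

Next, no kept page can gain on the layer before it, and the kept selectors force
an actual loss at the marked gates.

\begin{lemma}\label{l:drift}
For $1\le t\le T$ and every border $p$, we have $E_t(p)\le X_{t-1}(p)$. The
inequality is strict if $B_t$ is the $\sigma$-block of an instruction
$\Choose(H_0,H_1)$ whose selector $s_\sigma$ is kept, and $p\in H_\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:tight} and \eqref{e:load},
$\omega_t(p)=W-X_{t-1}(p)+E_t(p)$. This is at most $W$ by \eqref{e:fit}. In the
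second case, the selector and a probe are both kept and open at
$\langle t,p\rangle$, so \eqref{e:fit} gives $\omega_t(p)\le W-1$.
\qed
\end{proof}

It remains to read off a run. The main point is that slots cannot migrate from one
track to another.

\begin{lemma}\label{l:sound}
If $\II_\Pi$ has a feasible set with savings at least $S$, then $\Pi$ has a run.
\end{lemma}

\begin{proof}
Let $p$ be a wall. By \eqref{e:layer}, $X_t(p)=E_t(p)$ for all $t$, so
Lemma~\ref{l:drift} gives
\[
X_0(p)\ge X_1(p)\ge\dots\ge X_T(p).
\]
Layers $0$ and $T$ have only $W$ pages each, so they are kept entirely. Hence both
ends of this chain equal the number of pebbles on the tracks to the left of~$p$,
and so does every term. Subtracting the values at two successive walls, we see
that in each layer the number of kept pages with exit cell on a given track equals
the number of pebbles of that track. The exit cells of the kept pages of layer $t$
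therefore form a configuration $y_t$, and $\hat y_t=X_t$.

Put $x_0=y_0$, which is the required initial configuration. For $j\ge1$, put
$x_j=y_t$, where $B_t$ is the last block owned by the $j$th instruction.

If this instruction is $\Back(h)$, then \eqref{e:layer} and Lemma~\ref{l:drift}
give
\[
X_t(p)\le X_{t-1}(p)+[p=h],
\]
which is \eqref{e:back}. Otherwise it is $\Choose(H_0,H_1)$; let $s_\sigma$ be its
kept selector. For each of its blocks $B_u$, we have $X_u=E_u\le X_{u-1}$. In the
$\sigma$-block, the inequality is strict at all gates of $H_\sigma$. Chaining
these $R+1$ inequalities yields \eqref{e:choose}. So every step is legal.
\qed
\end{proof}

We can now prove Theorem~\ref{thm:main} for the optional policy. Membership in
\NP{} is clear, as the set of kept spans is a certificate. By
Lemmata~\ref{l:sat}, \ref{l:complete} and~\ref{l:sound}, a 3-CNF formula with $n$
variables and $m$ clauses is transformed in polynomial time into an equivalent
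caching instance with $N=O(nm)$ requests. All numbers in the instance are $O(N)$,
so the hardness is strong.

Theorem~\ref{thm:small}(iii) follows for the optional policy as well. Under ETH,
satisfiability of 3-CNF formulas cannot be decided in time
$2^{o(n+m)}$~\cite{ipz}. Padding the clauses to exactly three distinct variables
increases $n+m$ only by a constant factor, and $\sqrt N=O(n+m)$.

\section{Small Cache}\label{sec:small}

The cache size in Reduction~\ref{red} depends only on the number of pebbles, and
not on the lengths of the tracks. We now use long tracks to store large values.
Machines with monotone counters serve a similar intermediate purpose
in~\cite{xnlp}. We also use the standard device of testing equality by two
opposite inequalities.

A \emph{constraint system} is a sequence of constraints $\Gamma_1,\dots,\Gamma_q$
on integer variables. Each constraint names two distinct variables and explicitly
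lists the allowed pairs of their values. The \emph{lifetime} of a variable $v$ is
the interval from the index $\first(v)$ of the first constraint containing $v$ to
the index of the last one. A \emph{$k$-labeling} gives each variable a label from
$\{1,\dots,k\}$ so that distinct variables with the same label have disjoint
lifetimes. In particular, the two variables of a constraint have different labels.

\begin{reduction}\label{red:small}
Given a constraint system with a $k$-labeling, we construct the following program
with $2k+2$ pebbles.
\end{reduction}

\myparagraph{Board.}
An \emph{option} is a constraint together with one of its allowed pairs. It
assigns a value to each of the two variables. Number the options so that those of
$\Gamma_1$ come first, then those of $\Gamma_2$, and so on. We identify an option
with its number.

Each label has an \emph{ascending} and a \emph{descending} track, with one pebble
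each. Whenever an option $o$ assigns a value $d$ to a variable $v$, both tracks of
the label of $v$ get one gate. From left to right, the gates are sorted
lexicographically by the keys
\[
(\first(v),\,d,\,o)\ \text{ on the ascending track},\quad
(\first(v),\,-d,\,o)\ \text{ on the descending one}.
\]
Let $H_o$ be the set of the four gates created by $o$. They lie on four different
tracks. There is also a \emph{control track} with two cells and two pebbles; call
its gate $c$.

\myparagraph{Instructions.}
Write $\Pay$ for $\Choose(\{c\},\{c\})$. For each constraint in turn, the program
contains the following three groups of instructions:
\begin{enumerate}
\item $\Pay$;
\item $\Choose(H_o,\{c\})$, $\Back(c)$, for each option $o$ of the constraint in
increasing order;
\item $\Pay$, $\Pay$, $\Back(c)$, $\Back(c)$.
\end{enumerate}
We say that a run \emph{takes} the option $o$ if it uses side $0$ in
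$\Choose(H_o,\{c\})$.

\begin{lemma}\label{l:csp}
The program has a run if and only if the constraint system is satisfiable.
\end{lemma}

\begin{proof}
Given a satisfying assignment, take from each constraint the one option that
agrees with it. Suppose that two taken options $o<o'$ have gates on the same
track, for the variables $v$ and $v'$. If $v=v'$, they assign it the same value,
so the gate of $o$ has the smaller key. If $v\ne v'$, the two lifetimes are
disjoint. As $o<o'$, we get $\first(v)<\first(v')$, and again the gate of $o$ has
the smaller key. Thus on each one-pebble track, the gates of the taken options are
needed from left to right. We serve each by moving the pebble to the cell just
behind that gate.

On the control track, we have $x(c)=2$ at the start of each constraint and
$x(c)=1$ after the first group. Each option that is not taken lowers $x(c)$ by
one, and the following $\Back(c)$ restores it. The taken option leaves $x(c)$
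unchanged, so the following $\Back(c)$ raises it to two. In the third group,
$x(c)$ takes the values $1,0,1,2$. This gives a run.

Conversely, consider any run. After the first group of a constraint, $x(c)\le1$.
If none of its options is taken, then no pair of instructions in the second group
increases $x(c)$. The next two $\Pay$ instructions would then make $x(c)$
negative. So at least one option of every constraint is taken.

All $\Back$ instructions concern $c$, so the pebble on any other track never moves
to the left. Taking an option moves this pebble from the left of the option's gate
to its right. Hence, if $o<o'$ are both taken and have gates on the same track,
the gate of $o$ lies to the left of the gate of $o'$. Suppose that $o$ and $o'$
assign the values $d$ and $d'$ to one variable. The ascending track gives
$d\le d'$, and the descending track gives $d\ge d'$. All taken options are thus
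consistent, and together they define a satisfying assignment.
\qed
\end{proof}

Reductions~\ref{red:small} and~\ref{red} together produce an equivalent caching
instance with
\begin{equation}\label{e:cache}
C=(2k+2)b+a .
\end{equation}
Assuming, as we may, that $k$ is at most the number of variables, the instance has
polynomial size, with a degree independent of $k$. Both reductions work in
logarithmic space. Indeed, the position of a gate is found by counting the smaller
keys, and the rest of the output is written by a fixed number of nested loops over
polynomial ranges.

We now prove the remaining parts of Theorem~\ref{thm:small} for the optional
policy.

\myparagraph{Part (i).}
For membership, scan the requests and guess, at the start of each span, whether to
keep it. It suffices to store the open kept spans, of which there are at most $C$,
and the savings so far. This takes polynomial time and $O(C\log N)$ bits.

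For hardness, we use \textsc{Chained Multicolored Clique}, which is
\XNLP-complete under parameterized logspace reductions~\cite{xnlp}. The input is
a graph whose vertices are partitioned into $V_1,\dots,V_r$ and colored with $k$
colors, where $k$ is the parameter. The question is whether one can pick a vertex
of each color from each $V_i$ so that any two picked vertices in the same part or
in consecutive parts are adjacent. We may assume that $r\ge2$ and that each part
contains every color.

Introduce a variable $v_{i,j}$ for the vertex of color $j$ picked from $V_i$, with
vertices represented by their numbers. For $i=1,\dots,r-1$ in turn, list
a constraint for every two of the $2k$ variables with first index $i$ or $i+1$.
It allows exactly the adjacent pairs of vertices from the appropriate parts and of
the appropriate colors. The variable $v_{i,j}$ occurs only in rounds $i-1$
and~$i$. Hence labeling it by $(i\bmod2,\,j)$ gives a $2k$-labeling. By
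\eqref{e:cache}, the resulting cache size is $O(k)$.

\myparagraph{Part (ii).}
Unless ETH fails, no algorithm decides in time $f(k)n^{o(k)}$, for any
computable~$f$, whether an $n$-vertex graph has a clique of size $k$~\cite{chen}.
For $2\le k\le n$, express this problem by $k$ variables with distinct labels and
an adjacency constraint for every two of them. The caching instance has $C=O(k)$
and $N=n^{O(1)}$. An algorithm with running time $f(C)N^{o(C)}$ would therefore
contradict ETH.

\section{Forced Policy}\label{sec:forced}

The following transformation is due to Folwarczn\'y and Sgall~\cite{fs}. We
include the argument to make clear that it respects all our restrictions.

\begin{lemma}\label{l:forced}
Consider an instance under the optional policy with cache size $C$ and all page
sizes at most $b$. After each request, insert a request for a new page of type
$(b,\beta)$, used nowhere else, and enlarge the cache to $C+b$. Under the forced
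policy, the new instance has the same maximum savings as the original one.
\end{lemma}

\begin{proof}
The new pages have no spans, so both instances have the same spans. Let $K$ be
a feasible set of the original instance. Load each requested page if it is absent,
and evict it right after the request unless a span of $K$ starts there. Whenever
a request is served, the cache contains the requested page and otherwise only
pages whose spans in $K$ are open at one common moment of the original sequence.
Their total size is at most $b+C$. So $K$ can be kept under the forced policy.

Conversely, let $K$ be the set of spans kept by a forced service. Each moment of
the original sequence corresponds to a request for a new page. When this request
is served, the new page is in the cache together with the pages of all spans of
$K$ open at that moment. These have total size at most $(C+b)-b=C$. So $K$ is
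feasible in the original instance.
\qed
\end{proof}

The transformation runs in logarithmic space, doubles $N$, and adds a constant
to~$C$. It introduces no new type, and each new page is requested only once. All
our lower bounds therefore carry over to the forced policy. The arguments for
membership in \NP{} and \XNLP{} carry over too, if we additionally check that each
requested page fits in the cache beside the pages kept across that request. This
completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:small}.

Finally, we prove Corollary~\ref{cor:dichotomy}. If $\mathcal T$ contains two
types of different sizes, Theorem~\ref{thm:main} gives the hardness, and the kept
spans are again a certificate. Otherwise all pages have the same size $b$, and the
problem is weighted caching with room for $\lfloor C/b\rfloor$ pages. Under the
forced policy, this is solvable in polynomial time~\cite{servers}. The optional
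policy reduces to it by Lemma~\ref{l:forced}.

\end{document}
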